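\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Finite ends by convexity]{Finite Morse Index, Finite Monge--Amp\`ere Mass and Finite Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wang and Wei that a finite Morse index solution of the Allen--Cahn equation in $\R^2$ has {\bf linear energy growth} and {\bf finitely many ends}, exponentially close to rays with distinct directions. No curvature estimate and no Toda system is used. One test function in the stability inequality shows that the convex potential of the stress-energy tensor has {\bf finite Monge--Amp\`ere mass}. The potential is therefore Lipschitz, which is the energy bound. The number and the position of the ends are then read off from its convexity.
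\end{abstract}

\maketitle

\section{Introduction}

Entire solutions of the Allen--Cahn equation
\begin{equation}\label{AC}
-\Delta u=u-u^3
\end{equation}
are expected to behave like complete minimal hypersurfaces. The best known instance is De Giorgi's conjecture \cite{DG} on the one dimensional symmetry of bounded monotone solutions; see \cite{GG, AC, Savin, DKW}. Its counterpart for {\bf stable solutions} has long been known in $\R^2$ \cite{GG, AC, Dancer}, and was recently proved in $\R^3$ \cite{LLWWWW, CFFFS}.

\medskip

The next class is that of {\bf finite Morse index solutions}. A complete minimal surface of finite index in $\R^3$ has finitely many ends \cite{Fischer}. In the plane, \eqref{AC} has many solutions whose nodal set is asymptotic to finitely many rays \cite{DKPW, DKP}, and Wang and Wei \cite{WW} proved that every finite Morse index solution is of this kind. The main difficulty is to obtain an energy bound from a spectral assumption. They do this through a decay estimate for the curvature of the level sets. That estimate rests on a second order analysis of clustering interfaces, which involves Fermi coordinates, a reduction to the Toda system, and a transfer of stability to that system. The method was developed further in \cite{CM, WW2}, and curvature estimates of the same kind underlie the recent results on finite index solutions in $\R^3$ \cite{FS, LWWW, Hu}.

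\medskip

In this paper we prove the planar theorem without analyzing the interaction of interfaces. Consider the {\bf discrepancy}
\[P=\tfrac14(1-u^2)^2-\tfrac12|\nabla u|^2,\]
which is nonnegative by Modica's inequality. For the model equation \eqref{AC}, the energy bound takes three steps.
\begin{itemize}
\item[(i)] Testing stability with $1-u^2$ times a cut-off gives $\int_{\R^2}(1-u^2)P<\infty$.
\item[(ii)] The matrix $PI+\nabla u\otimes\nabla u$ is the Hessian of a convex function $U$. By (i), $\int_{\R^2}\det\nabla^2U<\infty$, so the image of $\nabla U$ has finite area.
\item[(iii)] Unless $u$ is one dimensional, this image contains a disc, and convexity forces it to be bounded. Since $\Delta U$ dominates the energy density, the energy grows linearly.
\end{itemize}
For a general double well potential, step (i) needs one more integration by parts. The same function $U$ then shows that the nodal set stays within bounded distance of finitely many rays, with exactly one end along each of them.

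\medskip

Several ingredients come from earlier work. The function $U$ is due to Smyrnelis \cite{Smyrnelis}. The closest work to ours is that of Wang \cite{Wang}. He {\em assumed} linear energy growth, deduced that $U$ has linear growth and a piecewise linear blow down, and obtained the asymptotics of the ends with the help of varifold convergence and a multi-layer approximation. We use $U$ in the opposite direction, to prove the energy bound, and we replace those two tools by convexity. Our last step combines Gui's Hamiltonian identity with a differential inequality on cross sections, an idea taken from \cite{Gui, Wang}; see also \cite{DKP}. Step (i) is a variant of the Sternberg--Zumbrun inequality \cite{SZ}, with $|\nabla u|$ replaced by Modica's upper bound for it. It plays the role of the stability inequality for the Toda system in \cite[Section 19]{WW}. The planar formulas for $\nabla P$ and $\Delta P$ are known, see \cite[Section 6]{WW} and \cite{GLXX}. Step (iii) is the cone argument from Aleksandrov's maximum principle. To our knowledge, the use of the Monge--Amp\`ere mass of $U$ to obtain the energy bound is new.

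\section{Main results}

We work with the equation
\begin{equation}\label{equation}
\Delta u=W'(u),\qquad |u|<1\qquad\mbox{in }\R^2,
\end{equation}
where $W\in C^2([-1,1])$ satisfies
\begin{itemize}
\item $W>0$ in $(-1,1)$, $W(\pm1)=W'(\pm1)=0$ and $W''(\pm1)=2$;
\item $0$ is the only critical point of $W$ in $(-1,1)$, and $W''(0)<0$.
\end{itemize}
We do not assume that $W$ is even. Put
\[w(s):=\sqrt{2W(s)},\qquad P:=W(u)-\tfrac12|\nabla u|^2 .\]
Let $g$ be the one dimensional solution, defined by $g'=w(g)$ and $g(0)=0$, and let $\sigma_0:=\int_\R (g')^2$.

\subsection{Finite Morse index solutions}

The Morse index of $u$ is the supremum of the dimensions of the subspaces of $C_0^\infty(\R^2)$ on which
\[\mathcal Q(\varphi):=\int_{\R^2}|\nabla\varphi|^2+W''(u)\varphi^2\]
is negative definite. If it is finite, then there is an $R_0$ such that
\begin{equation}\label{stable}
\mathcal Q(\varphi)\geq0\qquad\mbox{for all }\varphi\in C_0^1(\R^2\setminus\overline{B_{R_0}}).
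\end{equation}
Otherwise there would be infinitely many negative directions with disjoint supports. We use the index only through \eqref{stable}.

The following is \cite[Theorem 2.1]{WW}.

\begin{thm}\label{main}
Let $u$ be a solution of \eqref{equation} with finite Morse index. Then
\begin{equation}\label{linear growth}
\int_{B_R}\Big[\frac12|\nabla u|^2+W(u)\Big]\leq CR\qquad\mbox{for all }R\geq1 .
\end{equation}
Moreover, there are finitely many rays $L_i=\{X_i+te_i:t\geq0\}$, $1\leq i\leq N$, with pairwise distinct unit directions $e_i$, such that outside a large disc $\{u=0\}$ has exactly $N$ connected components. The $i$-th component is a graph over a part of $L_i$, whose height and slope are $O(e^{-ct})$ for some $c>0$.
\end{thm}

\begin{rmk}
The condition $W''(0)<0$ is not displayed in \cite{WW}, but it is used there through \cite[Theorem 3.1]{WW}. The theorem is false without it: if $W''(0)=0$, then $u\equiv0$ is stable and its energy grows quadratically (as is also noted in \cite{Hu}). See Remark \ref{degenerate} for what our proof gives in that case.
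\end{rmk}

\subsection{An integral estimate on the discrepancy}

The curvature decay estimate of \cite{WW} is replaced by the following bound.

\begin{thm}\label{key}
If $u$ is a solution of \eqref{equation} with finite Morse index, then
\[\int_{\R^2}w(u)P<\infty .\]
\end{thm}

Apart from standard linear theory, the proofs use two classical results: Modica's inequality and the classification of stable solutions in the plane. Both are stated in Section \ref{sec limits}.

\medskip

\noindent{\bf Organization of the paper.} Section \ref{sec limits} contains preliminaries. Theorem \ref{key} is proved in Section \ref{sec key}, and \eqref{linear growth} in Section \ref{sec energy}. We locate the ends in Section \ref{sec ends} and prove their exponential convergence in Section \ref{sec exponential}. The Appendix records some facts on $w$ and $g$.

From now on $u$ is a solution of \eqref{equation} satisfying \eqref{stable}, and $Z:=\{u=0\}$. The positive constants $c$ and $C$ may depend on $u$ and $W$, and may change from line to line.

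\section{Limits at infinity}\label{sec limits}

By interior elliptic estimates, $u$ is bounded in $C^{2,1/2}(\R^2)$. The derivatives $u_i:=\partial u/\partial x_i$ belong to $H^2_{loc}$ and satisfy
\begin{equation}\label{linearized}
\Delta u_i=W''(u)u_i .
\end{equation}

\begin{thm}[Modica \cite{Modica}; see \cite{CGS} for $C^2$ potentials]\label{Modica}
Every solution of \eqref{equation} satisfies $P\geq0$, that is, $|\nabla u|\leq w(u)$.
\end{thm}

\begin{thm}[\cite{GG, AC, Dancer}]\label{stable solutions}
Let $v:\R^2\to[-1,1]$ solve $\Delta v=W'(v)$, and suppose that $\int|\nabla\varphi|^2+W''(v)\varphi^2\geq0$ for all $\varphi\in C_0^\infty(\R^2)$. Then $v$ is either constant or a strictly increasing function of $\nu\cdot x$ for some unit vector $\nu$.
\end{thm}

\begin{lem}\label{limits}
If $|X_j|\to\infty$, then a subsequence of $u(X_j+x)$ converges in $C^2_{loc}(\R^2)$ to $1$, to $-1$, or to $g(\nu\cdot x-a)$ for some unit vector $\nu$ and some $a\in\R$. In particular, $P(x)\to0$ as $|x|\to\infty$.
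\end{lem}

\begin{proof}
A subsequence converges, and by \eqref{stable} Theorem \ref{stable solutions} applies to the limit. A constant limit is a critical point of $W$, and it is not $0$ because $W''(0)<0$. For an increasing profile $\gamma$, the quantity $W(\gamma)-\frac12(\gamma')^2$ is constant. So $\gamma(\pm\infty)$ are distinct critical points of $W$ at which $W$ has the same value. Hence $\gamma(\pm\infty)=\pm1$ and $\gamma'=w(\gamma)$. All these limits have zero discrepancy.
\end{proof}

\begin{lem}\label{decay}
Let $d(x):=\dist(x,Z\cup\{0\})$. Then
\[1-|u|+|\nabla u|+|\nabla^2u|\leq Ce^{-cd}\qquad\mbox{in }\R^2.\]
\end{lem}

\begin{proof}
If $d(X_j)\to\infty$, no limit of $u(X_j+\cdot)$ changes sign, so $|u(X_j)|\to1$ by Lemma \ref{limits}. Since $W''(\pm1)=2$, there is a $d_0>0$ such that $\Delta(1-|u|)\geq1-|u|$ in $\{d>d_0\}$. Suppose $r:=d(X)-d_0>0$. By the maximum principle in $B_r$,
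\[1-|u(X+x)|\leq\frac{\cosh x_1+\cosh x_2}{\cosh(r/\sqrt2)} .\]
Taking $x=0$ gives the bound on $1-|u|$. The bound on $\nabla u$ follows from Theorem \ref{Modica}, and the bound on $\nabla^2u$ from the interior gradient estimate for \eqref{linearized}.
\end{proof}

\begin{rmk}\label{degenerate}
The condition $W''(0)<0$ is used only in Lemma \ref{limits}. If $W''(0)=0$, the constant $0$ is one more possible limit, and its discrepancy is $W(0)>0$. Since the exterior of a disc is connected, either $P\to0$ or $P\to W(0)$ at infinity. In the first case Lemma \ref{limits} still holds, and in the second $u\to0$. So Theorem \ref{main} remains true for every finite Morse index solution which does not tend to $0$ at infinity.
\end{rmk}

\section{Integrability of the discrepancy: Proof of Theorem \ref{key}}\label{sec key}

In this section, functions of one variable such as $w$, $w'$ and $w''$ are evaluated at $u$. We have
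\[W'=ww',\qquad W''=(w')^2+ww'',\qquad|\nabla u|^2=w^2-2P .\]

\subsection{The test function}

\begin{lem}\label{test}
For every $\eta\in C_0^\infty(\R^2\setminus\overline{B_{R_0}})$,
\begin{equation}\label{test inequality}
\int_{\R^2}(-2ww'')P\eta^2\leq\int_{\R^2}w^2|\nabla\eta|^2 .
\end{equation}
\end{lem}

\begin{proof}
We compute
\[\Delta\big(w(u)\big)=w''(w^2-2P)+w(w')^2=W''w-2w''P .\]
An integration by parts then gives $\mathcal Q(w\eta)=\int w^2|\nabla\eta|^2+2ww''P\eta^2$, and this is nonnegative by \eqref{stable}.
\end{proof}

For $W(s)=(1-s^2)^2/4$ we have $w''=-\sqrt2$. So \eqref{test inequality} is already the estimate \eqref{weighted} below, and a reader interested only in \eqref{AC} may skip the next subsection.

\subsection{General potentials}

In general $w''$ changes sign. We show that $-2ww''P$ still controls $wP$ up to a divergence.

At each point let $(\tau,\nu)$ be an orthonormal frame with $\nabla u=|\nabla u|\nu$. At critical points of $u$ we take the standard frame. Set
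\[k:=\nabla^2u(\tau,\tau),\qquad l:=\nabla^2u(\tau,\nu),\qquad q:=\frac Pw,\qquad E:=k^2+l^2+q^2 .\]
Since $\nabla P=(\Delta u\,I-\nabla^2u)\nabla u=|\nabla u|(k\nu-l\tau)$, we have
\begin{equation}\label{gradient P}
|\nabla P|\leq w\sqrt E,\qquad\nabla P\cdot\nabla u=(w^2-2P)k .
\end{equation}
Also $\nabla P\in H^1_{loc}$, and by \eqref{linearized},
\begin{equation}\label{Laplace P}
\Delta P=(\Delta u)^2-|\nabla^2u|^2=2\det\nabla^2u=2ww'k-2(k^2+l^2).
\end{equation}

\begin{lem}\label{identity}
Let $m,\beta\in C^1(-1,1)$ satisfy $(mw^2)'=-\beta w$. Then the vector field $Y:=m\nabla P+\beta q\nabla u$ satisfies
\[\dv Y=w\beta'P-2m(k^2+l^2)+4mw'kq+2(\beta w'-w\beta')q^2 .\]
If $m$ and $\beta$ are bounded, then $|Y|\leq Cw\sqrt E$.
\end{lem}

\begin{proof}
By \eqref{gradient P} and \eqref{Laplace P},
\begin{align*}
\dv Y={}&-2m(k^2+l^2)+\Big[2mww'+\Big(m'+\frac\beta w\Big)(w^2-2P)\Big]k\\
&+P\Big[\frac{\beta'w-\beta w'}{w^2}(w^2-2P)+\beta w'\Big].
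\end{align*}
The hypothesis says that $m'+\beta/w=-2mw'/w$, so the first bracket equals $4mw'q$. The second line equals $w\beta'P+2(\beta w'-w\beta')q^2$. The bound on $Y$ follows from \eqref{gradient P} and $|\nabla u|\leq w$.
\end{proof}

\begin{lem}\label{pointwise}
There are $\delta>0$, $R_1\geq R_0$ and a vector field $Y\in H^1_{loc}$ with $|Y|\leq Cw\sqrt E$ such that
\[-2ww''P\geq\dv Y+\frac\delta2wP+\frac13E\qquad\mbox{a.e. outside }B_{R_1}.\]
\end{lem}

\begin{proof}
We apply Lemma \ref{identity} twice, using the properties \eqref{w at wells} of $w$.

{\bf Step 1.} Take $m=1$ and $\beta=-2w'$, and call the resulting field $Y_0$. Then
\[-2ww''P=\dv Y_0+2(k^2+l^2)-4w'kq+4\big[(w')^2-ww''\big]q^2 .\]
We have $4|w'kq|\leq\frac43k^2+3(w')^2q^2$. The continuous function $(w')^2-4ww''$ tends to $2$ at $\pm1$, so it is at least $1-C_0w^3$ on $(-1,1)$ for some $C_0>0$. As $w^3q^2=wP^2$, we obtain
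\begin{equation}\label{first field}
-2ww''P\geq\dv Y_0+\tfrac23E-C_0wP^2 .
\end{equation}

{\bf Step 2.} Take $\beta(s)=s-s_0$, with $s_0$ chosen so that $\int_{-1}^1\beta w=0$, and
\[m(s)=-\frac1{w(s)^2}\int_{-1}^s\beta w=\frac1{w(s)^2}\int_s^1\beta w .\]
Since $w(s)$ is comparable to $1-|s|$, these two formulas show that $m$ is bounded. The resulting field $Y_1$ therefore satisfies, for some $C_1>0$,
\begin{equation}\label{second field}
\dv Y_1\geq wP-C_1E .
\end{equation}

{\bf Step 3.} Let $\delta:=1/(3C_1)$ and $Y:=Y_0-\delta Y_1$. By \eqref{first field} and \eqref{second field},
\[-2ww''P\geq\dv Y+(\delta-C_0P)wP+\tfrac13E .\]
By Lemma \ref{limits}, $C_0P\leq\delta/2$ outside a large disc.
\end{proof}

Now let $\eta\in C_0^\infty(\R^2\setminus\overline{B_{R_1}})$. By the Cauchy inequality,
\[\int\eta^2\dv Y=-2\int\eta\,Y\cdot\nabla\eta\geq-\frac13\int E\eta^2-C\int w^2|\nabla\eta|^2 .\]
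Together with Lemmas \ref{test} and \ref{pointwise}, this gives
\begin{equation}\label{weighted}
\int_{\R^2}wP\eta^2\leq C\int_{\R^2}w^2|\nabla\eta|^2 .
\end{equation}

\subsection{Proof of Theorem \ref{key}}
For $R$ large, choose $\eta$ in \eqref{weighted} equal to $1$ on $B_R\setminus B_{R_1+1}$ and to $0$ outside $B_{2R}$, with $|\nabla\eta|\leq C$ on $B_{R_1+1}$ and $|\nabla\eta|\leq 2/R$ outside $B_R$. Because the dimension is two and $w$ is bounded, the right hand side is bounded independently of $R$. Letting $R\to\infty$ proves the theorem. \qed

\section{Energy growth bound}\label{sec energy}

Suppose first that $P\equiv0$. Then $\Psi:=g^{-1}(u)$ satisfies $|\nabla\Psi|=1$, and \eqref{equation} becomes $\Delta\Psi=0$. By Liouville's theorem $\Psi$ is affine, and Theorem \ref{main} holds with $N=2$. From now on we assume $P\not\equiv0$, and we choose the origin so that $P(0)>0$.

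The rows of the symmetric $C^1$ matrix $PI+\nabla u\otimes\nabla u$ are curl free. Indeed,
\[\partial_2(P+u_1^2)=u_2\Delta u+u_1u_{12}-u_2u_{22}=\partial_1(u_1u_2),\]
and the same holds with the indices exchanged. So, as in \cite{Smyrnelis, Wang}, there is a $U\in C^3(\R^2)$ with
\begin{equation}\label{Hessian}
\nabla^2U=PI+\nabla u\otimes\nabla u,\qquad U(0)=0,\quad\nabla U(0)=0 .
\end{equation}
The eigenvalues of $\nabla^2U$ are $P$ and $P+|\nabla u|^2$. Hence $U$ is convex, and
\begin{equation}\label{trace and det}
\Delta U=2W(u),\qquad\det\nabla^2U\leq2W(u)P\leq Cw(u)P .
\end{equation}

\begin{prop}\label{Lipschitz}
The set $\nabla U(\R^2)$ is bounded and contains a disc.
\end{prop}

\begin{proof}
Since $\nabla^2U(0)$ is positive definite, $\rho:=\min_{|x|=1}U>0$. By convexity, $U(x)\geq\rho(|x|-1)$ in $\R^2$. Fix $p\in\nabla U(\R^2)$. Then also $U(x)\geq p\cdot x-C_p$ for some constant $C_p$. For $0\leq t<1$ and $|p'|<\rho$, it follows that
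\[U(x)-\big(tp+(1-t)p'\big)\cdot x\geq(1-t)(\rho-|p'|)|x|-tC_p-\rho .\]
So the left hand side attains its minimum, and $tp+(1-t)p'\in\nabla U(\R^2)$. These points cover $B_\rho$. They also cover an open triangle with base $2\rho$ and height $|p|$. By the area formula, \eqref{trace and det} and Theorem \ref{key},
\[\rho|p|\leq|\nabla U(\R^2)|\leq\int_{\R^2}\det\nabla^2U<\infty.\qedhere\]
\end{proof}

The energy bound \eqref{linear growth} follows at once:
\[\int_{B_R}\Big[\frac12|\nabla u|^2+W(u)\Big]\leq\int_{B_R}2W(u)=\int_{\partial B_R}\partial_rU\leq2\pi R\sup_{\R^2}|\nabla U| .\]

\section{The nodal set at infinity}\label{sec ends}

The arguments of this section rest on the fact that $\nabla U$ jumps by $\sigma_0$ across a distant interface. To be precise, let $X_j\in Z$ and $|X_j|\to\infty$. By Lemma \ref{limits}, along a subsequence $u(X_j+x)\to g(\nu\cdot x)$. By \eqref{Hessian} and Proposition \ref{Lipschitz}, along a further subsequence
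\begin{equation}\label{jump}
\nabla U(X_j+x)\to p+\nu\int_0^{\nu\cdot x}g'(t)^2dt\qquad\mbox{for all }x\in\R^2,
\end{equation}
for some $p\in\R^2$. The values of this limit fill an open segment of length $\sigma_0$.

Let $\Lambda\subset\mathbb S^1$ be the set of all limits of $X_j/|X_j|$ for such sequences $X_j$.

\begin{lem}\label{finite}
The set $\Lambda$ is finite.
\end{lem}

\begin{proof}
Let $K$ be the closed convex hull of $\nabla U(\R^2)$. It is compact and has interior points. Let $\omega\in\Lambda$, and take $X_j$ as in \eqref{jump} with $X_j/|X_j|\to\omega$. By convexity, for all $x,z\in\R^2$,
\[\big(\nabla U(X_j+x)-\nabla U(z)\big)\cdot(X_j+x-z)\geq0 .\]
Divide by $|X_j|$ and let $j\to\infty$. We find that every value of the limit in \eqref{jump} maximizes $p'\mapsto p'\cdot\omega$ over $K$. Thus $\partial K$ contains a segment of length $\sigma_0$ with outer normal $\omega$. Segments with different outer normals do not overlap, so $\sigma_0\,\#\Lambda$ is at most the length of $\partial K$.
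\end{proof}

By a {\em sector} we mean the open cone over a connected component of $\mathbb S^1\setminus\Lambda$.

\begin{lem}\label{affine}
For each sector $S$ there is an affine function $\ell_S$ with the following properties.
\begin{itemize}
\item[(i)] On the cone over any compact connected subset of $S\cap\mathbb S^1$,
\[|U-\ell_S|+|\nabla U-\nabla\ell_S|\leq Ce^{-c|x|}.\]
\item[(ii)] $0\leq U-\ell_S\leq C$ on $\overline S$.
\end{itemize}
Moreover, $\Lambda$ is not empty.
\end{lem}

\begin{proof}
On a cone as in (i), the definition of $\Lambda$ gives $d(x)\geq c|x|$ for $|x|$ large. By Lemma \ref{decay}, $|\nabla^2U|\leq 2W(u)\leq Ce^{-c|x|}$ there. Integrating along rays and circular arcs, we see that $\nabla U$ converges exponentially to a vector $p_S$ which does not depend on the direction in $S$. By the same argument $U-p_S\cdot x$ converges exponentially to a constant. This proves (i).

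For $x\in S$, the function $t\mapsto(U-\ell_S)(tx)$ is convex on $[0,\infty)$ and tends to $0$. It is therefore nonincreasing and nonnegative, so $0\leq(U-\ell_S)(x)\leq(U-\ell_S)(0)$. This proves (ii).

If $\Lambda$ were empty, (i) would hold on the whole plane. Then $\int_{B_R}2W(u)=\int_{\partial B_R}\partial_r(U-\ell_S)$ would tend to $0$, which is impossible since $W(u)>0$.
\end{proof}

Write $\Lambda=\{e_1,\dots,e_N\}$.

\begin{lem}\label{strips}
There is a $D>0$ such that every point of $Z$ lies within distance $D$ of one of the rays $\{te_i:t\geq0\}$.
\end{lem}

\begin{proof}
Otherwise there are a sector $S$ and points $X_j\in Z\cap S$ with $r_j:=\dist(X_j,\partial S)\to\infty$. The convex function $U-\ell_S$ lies between $0$ and $C$ on $B_{r_j}(X_j)$. So its gradient is at most $2C/r_j$ on $B_{r_j/2}(X_j)$. Hence $\nabla U(X_j+\cdot)$ converges to a constant, which contradicts \eqref{jump}.
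\end{proof}

Now fix $i$ and rotate so that $e_i=(1,0)$. Choose $\lambda\in(0,1)$ such that the cone $\{|x_2|\leq2\lambda x_1\}$ contains no other element of $\Lambda$, and let
\[\mathcal C_R:=\{x_1\geq R,\ |x_2|\leq\lambda x_1\}.\]
For $R$ large, Lemma \ref{strips} shows that $Z\cap\mathcal C_R\subset\{|x_2|\leq D\}$, and that $d(x)\geq c|x_2|-D$ in $\mathcal C_R$. By Lemma \ref{decay},
\begin{equation}\label{transversal decay}
1-|u|+|\nabla u|+|\nabla^2u|\leq Ce^{-c|x_2|}\qquad\mbox{in }\mathcal C_R .
\end{equation}

\begin{prop}\label{graph}
After enlarging $R$ and possibly reflecting $x_2$, the set $Z\cap\mathcal C_R$ is a single $C^2$ graph $\{x_2=f(x_1)\}$ with $|f|\leq D$. On this graph $u_2\geq c$, and
\begin{equation}\label{local convergence}
u(t+x_1,f(t)+x_2)\to g(x_2)\qquad\mbox{in }C^2_{loc}(\R^2)\mbox{ as }t\to\infty .
\end{equation}
\end{prop}

\begin{proof}
The function $u$ has a fixed sign on each of the two sets $\mathcal C_R\cap\{\pm x_2>D\}$. So by Lemma \ref{limits}, any limit of $u(t_j+x_1,x_2)$ with $t_j\to\infty$ is either $\pm1$ or $g(\pm(x_2-a))$ with $|a|\leq D$. Because $e_i\in\Lambda$, at least one limit has a zero. Hence the two signs are opposite, and we may assume that $u>0$ on the upper set. Then {\em every} limit has the form $g(x_2-a)$ with $|a|\leq D$. Consequently $u_2\geq c$ in $\{x_1\geq R,\ |x_2|\leq D+1\}$ for $R$ large. The graph property follows from the implicit function theorem. Finally, along each subsequence we must have $a=\lim f(t_j)$, which gives \eqref{local convergence}.
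\end{proof}

\section{Exponential convergence: Proof of Theorem \ref{main}}\label{sec exponential}

We keep the setting of Proposition \ref{graph}.

\begin{prop}\label{exponential}
We have $|u_1|\leq Ce^{-cx_1}$ in $\mathcal C_R$.
\end{prop}

\begin{proof}
Take $\zeta\in C_0^\infty(-\lambda,\lambda)$ with $\zeta=1$ on $[-\lambda/2,\lambda/2]$, and set
\[\psi(x):=\zeta(x_2/x_1)u_1(x),\qquad M(t):=\int_{I_t}\psi(t,x_2)^2dx_2,\qquad I_t:=[-\lambda t,\lambda t].\]
By \eqref{transversal decay}, $M$ is bounded. Since $\psi\in H^2_{loc}$, the derivative $M'$ is locally absolutely continuous. The integrals below are taken in $x_2$, at $x_1=t$.

{\bf Step 1.} By \eqref{linearized} and \eqref{transversal decay}, $\Delta\psi=W''(u)\psi+O(e^{-cx_1})$. Hence, for a.e.\ $t$,
\begin{equation}\label{second derivative}
\frac12M''=\int_{I_t}\psi_1^2+\psi\psi_{11}\geq\int_{I_t}\big[\psi_2^2+W''(u)\psi^2\big]-Ce^{-ct}.
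\end{equation}

{\bf Step 2.} Let $S_\pm$ be the sectors containing the points $(1,\pm\lambda)$. By Lemma \ref{affine} (ii), both functions $U-\ell_{S_\pm}$ are bounded on the positive $x_1$-axis, so $\partial_1\ell_{S_+}=\partial_1\ell_{S_-}$. Since $\partial_2\partial_1U=u_1u_2$, Lemma \ref{affine} (i) gives
\[\int_{I_t}u_1u_2=\partial_1U(t,\lambda t)-\partial_1U(t,-\lambda t)=O(e^{-ct}).\]
By \eqref{transversal decay}, also $\int_{I_t}\psi u_2=O(e^{-ct})$.

{\bf Step 3.} Let $g_t(x_2):=g(x_2-f(t))$. By \eqref{transversal decay} and \eqref{local convergence}, as $t\to\infty$,
\[\|W''(u)-W''(g_t)\|_{L^\infty(I_t)}+\|u_2-g_t'\|_{L^2(I_t)}\to0 .\]
With Step 2, this gives $\big(\int_{I_t}\psi g_t'\big)^2\leq o(1)M+Ce^{-ct}$. We may now replace $W''(u)$ by $W''(g_t)$ in \eqref{second derivative}, with an error $o(1)M$, and apply the spectral gap \eqref{gap}. It follows that for some $t_0$,
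\[M''\geq\mu M-Ce^{-ct}\qquad\mbox{for a.e. }t\geq t_0 .\]
For $\gamma>0$ small and $A$ large, the function $y:=M-Ae^{-\gamma t}$ satisfies $y''\geq\mu y$ and $y(t_0)<0$. If $y$ were positive somewhere, there would be a point where $y>0$ and $y'>0$. From there on $y$ would be convex and increasing, hence unbounded. Thus $M\leq Ae^{-\gamma t}$ for $t\geq t_0$.

The local $L^\infty$ estimate for \eqref{linearized} now gives the claim in $\{|x_2|\leq\lambda x_1/4\}$. In the rest of $\mathcal C_R$ it follows from \eqref{transversal decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The bound \eqref{linear growth} was proved in Section \ref{sec energy}. By Propositions \ref{graph} and \ref{exponential}, $f'=-u_1/u_2=O(e^{-cx_1})$. So there is an $a\in\R$ such that
\[|f(x_1)-a|+|f'(x_1)|\leq Ce^{-cx_1}.\]
Let $L_i:=\{(t,a):t\geq0\}$, and do the same for each $i=1,\dots,N$. The directions $e_i$ are distinct by definition. By Lemma \ref{strips}, outside a large disc $Z$ is the disjoint union of these $N$ graphs. Far from the origin $|x|$ is increasing along each graph, so each of them contributes exactly one connected component.
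\end{proof}

\begin{rmk}
Integrating Proposition \ref{exponential} along horizontal half-lines also gives $|u(x)-g(x_2-a)|\leq Ce^{-cx_1}$ in $\mathcal C_R$.
\end{rmk}

\appendix

\section{The one dimensional profile}

The function $w=\sqrt{2W}$ is positive and $C^2$ in $(-1,1)$. Taylor expansion of $W$ and $W'$ at the wells shows that, as $s\to\pm1$,
\begin{equation}\label{w at wells}
\frac{w(s)}{1-|s|}\to\sqrt2,\qquad (w')^2=\frac{(W')^2}{2W}\to2,\qquad ww''=W''-(w')^2\to0 .
\end{equation}
In particular, $w'$ is bounded and $w$ is comparable to $1-|s|$. Therefore $g$ is an increasing diffeomorphism from $\R$ onto $(-1,1)$, and $1-|g|$ and $g'$ decay exponentially.

The operator $-\frac{d^2}{dt^2}+W''(g)$ on $L^2(\R)$ has essential spectrum $[2,\infty)$, and it annihilates the positive function $g'\in L^2(\R)$. So $0$ is the bottom of its spectrum, and it is a simple isolated eigenvalue. Hence there is a $\mu>0$ such that for all $\varphi\in H^1(\R)$,
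\begin{equation}\label{gap}
\int_\R(\varphi')^2+W''(g)\varphi^2\geq\mu\Big[\int_\R\varphi^2-\frac1{\sigma_0}\Big(\int_\R\varphi g'\Big)^2\Big].
\end{equation}

\end{document}
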